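\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[The dimension of ergodic directions]{The Hausdorff dimension of ergodic directions for billiards in a strip with periodic barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

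\begin{abstract}
Consider the billiard in an infinite strip with periodically spaced perpendicular barriers. We show that, for every length of the barriers, the set of ergodic directions has Hausdorff dimension greater than $(2+\sqrt2)/4=0.853\ldots$ and bounded above by an absolute constant smaller than $1$. The same bounds hold for the connected $\Z$- and $\Z^2$-covers of zero holonomy of two identical tori glued along a slit.
\end{abstract}
\maketitle

\section{Introduction}
For $a>0$ and $0<\lambda<h$ consider the billiard table
\[T(h,a,\lambda)=(\R\times[0,h])\setminus(a\Z\times[0,\lambda]).\]
A trajectory which starts in direction $\theta$ only ever travels in the directions $\pm\theta$, $\pi\pm\theta$. Restricting the billiard flow to these directions gives a flow $(\varphi^\theta_t)_{t\in\R}$ which preserves an infinite measure, the area on four copies of the table. Let $\cE(h,a,\lambda)\subset S^1$ be the set of $\theta$ for which this flow is ergodic.

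Fr\k{a}czek and Ulcigrai \cite{FU1} showed that $\cE(h,a,\lambda)$ has measure zero when $\lambda/h$ is rational or typical. The work of Chaika and Eskin \cite{CE} allows one to remove such restrictions on the parameters, see \cite{FH}. On the other hand, the set is residual for rational $\lambda/h$, by Hubert and Weiss \cite{HW}. To our knowledge, the best result on its dimension is the following.

\begin{theorem*}[\cite{FU2}]
The set $\cE(h,a,\lambda)$ is uncountable for all parameters, and $\dim_H\cE(h,a,\lambda)>1/2$ for rational $\lambda/h$.
\end{theorem*}

The same bound $1/2$ was obtained for related periodic surfaces with arithmetic or lattice parameters by Hooper \cite{Ho} and Artigiani \cite{Ar}. These results do not decide whether the dimension is positive for irrational $\lambda/h$, nor whether it can equal $1$. We answer both questions and raise the lower bound.

\begin{theorem}\label{thm:main}
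There are absolute constants
\[\frac{2+\sqrt2}{4}<s_-\le s_+<1\]
such that for all $a>0$, all $0<\lambda<h$ and every open arc $I\subset S^1$,
\[s_-\le\dim_H\big(\cE(h,a,\lambda)\cap I\big)\le s_+.\]
\end{theorem}

No Diophantine condition is imposed on $\lambda/h$. The two bounds are proved, for arbitrary slits and covers, in Theorems~\ref{thm:lower} and~\ref{thm:upper}. The former also strengthens \cite[Theorem~3]{Ar}. We do not determine the exact dimension or decide whether it depends on $\lambda/h$, and our constant $s_+$ is not explicit.

As in \cite{FU2,Ar}, ergodic directions are built from matrices in $SL(2,\Z)$ acting trivially on a part of the homology, by means of the criterion of \cite{HW}. Instead of exhibiting such matrices we count them. In Section~\ref{sec:construction} we count them on average over the slit, using the link between orbit growth and the bottom of the spectrum (cf.\ \cite{Su}). The number $(2+\sqrt2)/4$ is the larger root of $s(1-s)=\frac14\cdot\frac12$, where $\frac14$ is the bottom of the spectrum of the hyperbolic plane and $\frac12$ is a Lyapunov exponent. In Section~\ref{sec:lower} we pass from the average to every single slit. The tool is an equidistribution result for a walk on the torus with place-dependent probabilities. It is an analogue of results of \cite{BQ,BFLM} on independent steps, and its proof uses drift functions as in \cite{EMar} and an essential spectral gap as in \cite{DD}. The final Cantor set is of Bishop--Jones type \cite{BJ}.

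The upper bound, in Section~\ref{sec:upper}, rests on the observation of \cite{FU1} that a contracted cohomology class obstructs ergodicity. We show that such a class exists outside a set of dimension less than $1$. For related dimension estimates on directions with atypical Lyapunov behaviour see \cite{AD,AAE}.

\section{Background material}

\begin{notation}
Put $G=SL(2,\R)$, $\Gamma=SL(2,\Z)$ and $\bar\Gamma=PSL(2,\Z)$. Let $r_\phi$ be the rotation by $\phi$, and
\[G_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad h^+=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad h^-=\begin{pmatrix}1&0\\1&1\end{pmatrix}.\]
We write $\|g\|$ for the operator norm and $|g|$ for the word length in $h^+$, $h^-$ and their inverses. Reversing a flow does not affect its ergodicity, so we regard directions as points $[v]$ of the projective line, with the angular metric. The letters $c,C$ denote positive constants which may change from line to line.
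\end{notation}

\subsection{From the billiard to slit tori}
Let $\T^2_0$ be the torus $\T^2=\R^2/\Z^2$ with the four points of $\frac12\Z^2/\Z^2$ removed. We represent its points in $[-1/2,1/2)^2$ and set
\[Q=(-1/2,1/2)^2\setminus\{0\}\subset\T^2_0.\]
For $z\in\T^2_0$, let $M(z)$ be the translation surface made of two copies of $\T^2$ glued crosswise along the segment from $-z$ to $z$. It has genus two, area $2$ and two cone points. Let $\tau$ be the involution exchanging the copies.

The integer homology classes of zero holonomy are those with $\tau_*\gamma=-\gamma$. They form a lattice $H^{(0)}_1$ with a standard basis $\alpha,\beta$. For $z\in Q$, $\alpha$ is the difference of the horizontal sides of the two squares and $\beta$ is the difference of their vertical sides. For other $z$ the basis is defined by continuity from inside the square. The intersection number $\langle\alpha,\beta\rangle$ equals $2$.

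A primitive $\gamma\in H_1^{(0)}$ defines a connected $\Z$-cover $\widetilde{M}(z)_\gamma$, on which a loop $\delta$ acts by the deck transformation $\langle\delta,\gamma\rangle$. All these covers are quotients of the $\Z^2$-cover $\widehat M(z)$ defined by
\[k(\delta)=(\langle\delta,\beta\rangle,\langle\alpha,\delta\rangle).\]
If $\cE(z,\gamma)$ and $\widehat\cE(z)$ are the sets of ergodic directions on these surfaces, then $\widehat\cE(z)\subset\cE(z,\gamma)$.

By unfolding and rescaling the two axes, the billiard flows on $T(h,a,\lambda)$ become the translation flows on $\widetilde M(0,\lambda/2h)_\beta$, see \cite[\S2.2 and \S3]{FU2}. The rescaling acts on directions by a diffeomorphism, so it preserves dimensions. From now on the letters $h$ and $a$ are free for other uses.

\subsection{The action on homology}
For $g\in\Gamma$ there is an affine map $M(z)\to M(gz)$ with derivative $g$, unique up to $\tau$. Its action on $H_1^{(0)}$ in the standard bases is an element $A(g,z)\in\bar\Gamma$, denoted by $g_*(z)$ in \cite{FU2}. It satisfies
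\[A(g_1g_2,z)=A(g_1,g_2z)A(g_2,z).\]
Since the standard basis varies continuously over $Q$, the map $A(g,\cdot)$ is locally constant on $Q\cap g^{-1}Q$.

\begin{lemma}[{\cite[Lemma 3.3]{FU2}}]\label{lem:gen}
Let $z=(x,y)\in\T^2_0$. Then $A(h^\pm,z)=h^\pm$ if $-1/2\le x+y<1/2$, and $A(h^\pm,z)=(h^\pm)^{-1}$ otherwise. In particular $|A(g,z)|\le|g|$ for all $g\in\Gamma$.
\end{lemma}

\subsection{The period map}
For $h\in G$ the surface $h\cdot M(z)$ carries a $\tau$-anti-invariant holomorphic $1$-form $\omega'$, unique up to a scalar. Put
\[\Phi(h,z)=\int_\beta\omega'\Big/\int_\alpha\omega'\in\Hy.\]
For fixed $z$ this is a holomorphic function on the Teichm\"uller disc $SO(2)\backslash G$. We give this disc and $\Hy$ the metrics of curvature $-1$, so that $G_t$ moves points at speed $2$. The symbols $\nabla$ and $\Delta$ refer to these metrics. Let $PSL(2,\R)$ act on $w\in\Hy$ from the right, through the row vector $(1,w)$. Then
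\begin{equation}\label{eq:equiv}
\Phi(hg,z)=\Phi(h,gz)\cdot A(g,z)\qquad(g\in\Gamma).
\end{equation}
The Hodge norm of an anti-invariant class $\eta\in H^1(M(z),\R)$ on $h\cdot M(z)$, that is, the $L^2$-norm of its harmonic representative, is given by
\begin{equation}\label{eq:hodge}
\|\eta\|^2=\frac{|\eta(\alpha)\Phi-\eta(\beta)|^2}{2\im\Phi}.
\end{equation}
Thus $\|\eta\|^{-2}$ is a positive harmonic function on the disc when $\eta\ne0$.

Let $X$ be the quotient of $G\times\T^2_0$ by $(hg,z)\sim(h,gz)$, $g\in\Gamma$. The group $G$ acts on $X$ from the left. The hyperbolic norm $\Lambda$ of the derivative of $\Phi(\cdot,z)$ is a continuous function on $X$, and $\Lambda\le1$ by the Schwarz--Pick lemma.

The finite $\Gamma$-orbits in $\T^2_0$ are the sets of points of exact order $q\ge3$. Let $\mathcal M$ consist of the uniform probability measures on these orbits and of Lebesgue measure, which is their limit as $q\to\infty$. Together with Haar measure, each $\mu\in\mathcal M$ induces an ergodic $G$-invariant probability $\mu_X$ on $X$.

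The Kontsevich--Forni formula \cite[Corollary 5.3]{Fo} expresses the sum of the non-negative Kontsevich--Zorich exponents of such a measure as the mean of $-\Delta\log\det\im\Pi$, where $\Pi$ is the period matrix. The invariant and anti-invariant parts of cohomology contribute $1$ and $-\Delta\log\im\Phi=\Lambda^2$ to this integrand. By Bainbridge \cite[Theorem 15.1]{Ba}, the exponents are $1$ and $1/2$ for every ergodic $G$-invariant probability on genus two surfaces with two simple zeros. Hence
\begin{equation}\label{eq:half}
\int_X\Lambda^2\,d\mu_X=\frac12\qquad\text{for all }\mu\in\mathcal M.
\end{equation}

\subsection{Ergodicity for periodic surfaces}
For a cylinder $\mathcal C\subset M(z)$, let $v(\mathcal C)$ be the holonomy of its core curve and $k(\mathcal C)$ the value of $k$ on that curve. The next theorem is due to Hubert and Weiss \cite{HW}. The version for $\Z^2$-covers is \cite[Proposition 7]{Ar}.

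\begin{theorem}\label{thm:HW}
Let $u$ be a unit vector whose direction is ergodic on $M(z)$, and let $\vep>0$. Suppose that for each $i=1,2$ there are infinitely many cylinders $\mathcal C$ with
\[k(\mathcal C)=\pm e_i,\qquad\area(\mathcal C)>\vep,\qquad|u\wedge v(\mathcal C)|\le(1-\vep)\frac{\area(\mathcal C)}{2|v(\mathcal C)|}.\]
Then $[u]\in\widehat\cE(z)$.
\end{theorem}

\begin{theorem}[Masur \cite{Ma}]\label{thm:masur}
If $G_{t_n}r_{\pi/2-\theta}\cdot M$ stays in a compact subset of the stratum along a sequence $t_n\to\infty$, then the direction $\theta$ is uniquely ergodic on $M$.
\end{theorem}

\subsection{Counting in $SL(2,\Z)$}
For $R\ge2$ let $B_R=\{g\in\Gamma:\|g\|\le R\}$. This set generates $\Gamma$, is stable under inversion and transposition, and has $\#B_R\asymp R^2$ elements.

\begin{lemma}\label{lem:count}
For every unit vector $u$, every $\rho>0$ and every $s>1/2$,
\begin{itemize}
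\item[(i)] $\#\{g\in B_R:|gu|\le\rho\}\le CR\rho$;
\item[(ii)] $\sum_{g\in B_R}|gu|^{-1}\le CR\log R$ and $\sum_{g\in B_R}|gu|^{-2s}\le C_sR^{2s}$;
\item[(iii)] $\sum_{g\in B_R}|g|\le CR^2\log^2R$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a small neighbourhood $\mathcal U$ of the identity in $G$. For $g$ as in (i), the sets $\mathcal Ug$ are disjoint and lie in $\{h:\|h\|\le2R,\ |hu|\le2\rho\}$. In the coordinates $v=hu$, $hu^\perp=v^\perp/|v|^2+tv$, Haar measure is $dv\,dt$, and this set lies in $\{|v|\le2\rho,\ |t|\le2R/|v|\}$. This gives (i). Summing over dyadic $\rho\in[1/R,2R]$ gives (ii).

Up to multiplication on both sides by powers of $r_{\pi/2}$, every $g\in\Gamma$ is a positive word in $h^+,h^-$. Such a word is determined by the image of $(1,1)$, and its length is at most the sum of the partial quotients of the slope of that image. By \cite{YK}, the partial quotients of all the fractions $p/q$, $1\le p\le q$, add up to $O(q\log^2(2q))$. This gives (iii).
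\end{proof}

\section{Construction of ergodic directions}\label{sec:construction}

\subsection{Admissible matrices and an ergodicity criterion}
Put
\[K=\{(x,y):1/20\le\max(|x|,|y|)\le9/20\}\subset Q,\]
and let $K^\circ$ be its interior. We call $g\in\Gamma$ \emph{admissible at $z$} if
\[\|g\|>1,\qquad g^{-1}z\in K^\circ,\qquad A(g^{-1},z)=1.\]
This is an open condition on $z\in Q$.

If $\|g\|>1$, the columns $v_1,v_2$ of $g$ are not orthogonal. Choose the sign so that $\pm v_1\cdot v_2>0$ and define, with $t$ ranging over $[\frac1{100},\frac1{50}]$,
\[J_1(g)=\{[v_1\pm tv_2]\},\qquad J_2(g)=\{[v_2\pm tv_1]\}.\]
These arcs lie in the acute angle between $[v_1]$ and $[v_2]$. Each of them is the image under $g$ of one of the four \emph{basic arcs} $\{[e_1\pm te_2]\}$, $\{[e_2\pm te_1]\}$. For unit vectors $u$ in that basic arc we have $|gu|\asymp\|g\|$. So, with absolute constants, $g$ maps the basic arc onto $J_i(g)$ with derivative $\asymp\|g\|^{-2}$, and
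\begin{equation}\label{eq:contr}
|g^{-1}u|\asymp\|g\|^{-1}\qquad\text{if }|u|=1,\ [u]\in J_i(g).
\end{equation}

\begin{lemma}\label{lem:erg}
Suppose that, for each $i=1,2$, the direction $\theta$ lies in $J_i(g)$ for infinitely many $g$ admissible at $z$. Then $\theta\in\widehat\cE(z)$.
\end{lemma}

\begin{proof}
We follow the proof of \cite[Theorem 3.1]{FU2}. Let $u$ be a unit vector in direction $\theta\in J_i(g)$ and put $t=\log\|g\|$. By \eqref{eq:contr}, the matrix $g^{-1}r_{\pi/2-\theta}^{-1}G_{-t}$ is bounded, and hence so is its inverse. Since $M(z)=g\cdot M(g^{-1}z)$ and $g^{-1}z\in K$, Theorem~\ref{thm:masur} shows that $\theta$ is ergodic on $M(z)$.

The surface $M(g^{-1}z)$ has a cylinder with holonomy $e_i$, area at least $1/10$ and $k=\pm e_i$, namely the part of one torus swept out by closed lines in direction $e_i$ which miss the slit. As $A(g^{-1},z)=1$, its image $\mathcal C\subset M(z)$ has $k(\mathcal C)=\pm e_i$ and $v(\mathcal C)=v_i$. Moreover
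\[|u\wedge v_i|\le\frac1{50|v_i|}\le\frac25\cdot\frac{\area(\mathcal C)}{2|v_i|}.\]
Since $|u\wedge v_i|\asymp\|g\|^{-1}$, infinitely many different cylinders occur. Theorem~\ref{thm:HW} applies.
\end{proof}

\subsection{Prescribing the action on homology}
\begin{lemma}\label{lem:control}
There is an absolute constant $C_0$ with the following property. For every compact $L\subset\T^2_0$ there is $C_L$ such that, for all $z\in L$ and $a\in\bar\Gamma$, some $g\in\Gamma$ satisfies
\[gz\in K^\circ,\qquad A(g,z)=a,\qquad\|g\|\le C_Le^{C_0|a|}.\]
\end{lemma}

\begin{proof}
Let $z=(x,y)\in Q$. If $x+ny=x'+j$ with $n,j\in\Z$ and $|x'|<1/2$, then Lemma~\ref{lem:gen} gives $A((h^+)^n,z)=(h^+)^{n-2j\sgn y}$. Taking $n=l+2j\sgn y$ we obtain the following move.
\begin{itemize}
\item[$(*)$] If $l\in\Z$, $|x'|<1/2$ and $x'\equiv x+ly\pmod{1-2|y|}$, then some power $g$ of $h^+$ has $gz=(x',y)$ and $A(g,z)=(h^+)^l$.
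\end{itemize}
For each $l$ there is such an $x'$ with $|x'|\le1/2-|y|$. The same holds for $h^-$ with the coordinates exchanged. Composing these moves, we can realise every $a\in\bar\Gamma$ from every $z\in Q$, with endpoint in $Q$.

Next we move a point $(x,y)\in Q\setminus K^\circ$ into $K^\circ$ with trivial cocycle. By symmetry assume $|y|\ge|x|$. Then the distance from $2y$ to $\Z$ lies in $(0,1/10]$. Hence some power of $h^+$, with cocycle $(h^+)^l$ say, leads to a point $(x_1,y)$ with $|x_1-3/8|\le1/20$. As $1-2x_1\in[3/20,7/20]$, one of the numbers $y_2=y\pm(1-2x_1)$ has $1/10\le|y_2|\le2/5$. By $(*)$ for $h^-$ we reach $(x_1,y_2)$ with trivial cocycle. By $(*)$ for $h^+$ we then reach a point $(x_3,y_2)$ with $|x_3|\le2/5$, with cocycle $(h^+)^{-l}$. This point is in $K^\circ$ and the total cocycle is trivial.

So for $z\in Q$ and $a\in\bar\Gamma$ there is $g$ with $gz\in K^\circ$ and $A(g,z)=a$. The same $g$ works near $z$. By compactness, finitely many $g$ suffice for all $z\in K$ and all $|a|\le1$. Concatenating them proves the lemma for $L=K$.

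Finally, each $z\in\T^2_0$ is sent into $Q$ by $1$, $h^+$ or $h^-$, and hence into $K^\circ$ by some element of $\Gamma$. Finitely many elements suffice for all $z\in L$, and their cocycles have bounded word length. This reduces the general case to $L=K$.
\end{proof}

\subsection{Counting matrices which act trivially}
Put $Z_g=\{z\in\T^2_0:A(g,z)=1\}$ and note that $gZ_g=Z_{g^{-1}}$.

\begin{proposition}\label{prop:average}
There is $s_-\in\big(\frac{2+\sqrt2}4,1\big)$ such that for every $\mu\in\mathcal M$,
\[\liminf_{R\to\infty}R^{-2s_-}\sum_{g\in B_R}\mu(Z_g)>0.\]
\end{proposition}

\begin{proof}
\emph{Step 1: a Rayleigh quotient on $X$.} For a real $SO(2)$-invariant function $F\in1+C_c^\infty(X)$ put
\[\mathcal R_\mu(F)=\int\Big(|\nabla F|^2+\tfrac14\Lambda^2F^2\Big)d\mu_X\Big/\int F^2\,d\mu_X.\]
By \eqref{eq:half}, $\mathcal R_\mu(1)=1/8$. The function $\Lambda^2$ is not identically $1/2$ on any disc, since otherwise $\Phi$ would pull back a metric of curvature $-1$ to one of curvature $-2$. So there is an $SO(2)$-invariant $\phi\in C_c^\infty(X)$ with $\int(\Lambda^2-1/2)\phi\,d\mu_X<0$. Then $\mathcal R_\mu(1+t\phi)<1/8$ for small $t>0$.

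For fixed $F$ the quotient is continuous in $\mu$, and $\mathcal M$ is a convergent sequence together with its limit. The gain is therefore uniform. That is, there is $s_-\in\big(\frac{2+\sqrt2}4,1\big)$ such that every $\mu\in\mathcal M$ admits an $F$ with $\mathcal R_\mu(F)<s_-(1-s_-)$. Fix $\mu$ and such an $F$.

\emph{Step 2: the bottom of the spectrum of a cover.} Let $\widehat X$ be the quotient of $G\times\T^2_0\times\bar\Gamma$ by
\[(hg,z,a)\sim(h,gz,A(g,z)a),\qquad g\in\Gamma.\]
It is a $\bar\Gamma$-bundle over $X$, and we equip it with $\mu_X$ times counting measure. The left action of $G$ defines a unitary representation $\pi$ on $L^2(\widehat X)$, which commutes with the right action of $\bar\Gamma$. By \eqref{eq:equiv}, the map $\widehat\Phi(h,z,a)=\Phi(h,z)\cdot a$ is well defined on $\widehat X$.

Since the bottom of the spectrum of $\Hy$ is $1/4$, for any $\vep>0$ there is a real $\psi\in C_c^\infty(\Hy)$ with $\int\psi^2=1$ and $\int|\nabla\psi|^2\le1/4+\vep$. For $b\in PSL(2,\R)$ put $f_b=F\,\psi(\widehat\Phi\cdot b)$. We integrate over $b$ in a fundamental domain for $\bar\Gamma\backslash PSL(2,\R)$. The sum over the fibre turns this into an integral over the whole group. With a suitable normalisation of Haar measure we get
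\begin{align*}
\int\|f_b\|_2^2\,db&=\int F^2\,d\mu_X,\\
\int\|\nabla f_b\|_2^2\,db&=\int|\nabla F|^2d\mu_X+\int\Lambda^2F^2d\mu_X\int_\Hy|\nabla\psi|^2.
\end{align*}
Here we used that $\Phi$ is conformal. The mixed term vanishes because $\int\psi^2(w\cdot b)\,db$, taken over the whole group, does not depend on $w$. For small $\vep$, some $f_b\ne0$ thus has $\|\nabla f_b\|_2^2<s_-(1-s_-)\|f_b\|_2^2<\infty$. Consequently the Casimir operator $-\Delta$, acting on the $SO(2)$-invariant vectors of $\pi$, has a non-zero spectral projection $\mathsf P$ for the interval $[0,s_-(1-s_-)]$.

\emph{Step 3: counting.} Consider bounded $SO(2)$-invariant functions supported in the image of $D\times\T^2_0\times\{a\}$, with $D\subset G$ compact and $a\in\bar\Gamma$. They span a dense subspace of the invariant vectors, so one of them, $f$, has $\mathsf Pf\ne0$. Using the right action we may assume $a=1$.

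Let $\varrho$ be the spectral measure of $f$, where eigenvalues are written as $s(1-s)$ with $s\in[1/2,1]$ or $\operatorname{Re}s=1/2$. By the theory of spherical functions (see \cite{La}),
\[\langle\pi(h)f,f\rangle=\int\varphi_s(h)\,d\varrho(s),\qquad\varphi_s(h)=\frac1{2\pi}\int_{S^1}|hu|^{2s-2}du.\]
For real $s\le1$ we have $\varphi_s(h)\ge\|h\|^{2s-2}$. For $\operatorname{Re}s=1/2$ we have $|\varphi_s(h)|\le C\|h\|^{-1}\log(2\|h\|)$. Since $\varrho([s_-,1])>0$, it follows that for large $R$
\[\int_{\|h\|\le R}|\langle\pi(h)f,f\rangle|\,dh\ge cR^{2s_-}.\]
On the other hand, $(hh_1,z,1)$ is equivalent to a point of $D\times\T^2_0\times\{1\}$ only if $hh_1\in Dg$ and $z\in Z_g$ for some $g\in\Gamma$. If $h_1\in D$ and $\|h\|\le R$, this forces $\|g\|\le CR$. So the last integral is at most $C\sum_{g\in B_{CR}}\mu(Z_g)$.
\end{proof}

\section{The lower bound}\label{sec:lower}
Let $s_-$ be as in Proposition~\ref{prop:average}. In this section we prove the following.

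\begin{theorem}\label{thm:lower}
For every $z\in\T^2_0$ and every open arc $I$ we have $\dim_H(\widehat\cE(z)\cap I)\ge s_-$.
\end{theorem}

We deduce it from a version of Proposition~\ref{prop:average} for individual slits, whose proof occupies the rest of the section.

\begin{proposition}\label{prop:diverge}
Let $z\in\T^2_0$, let $I$ be an open arc and let $s<s_-$. Then $\sum\|g\|^{-2s}=\infty$, where the sum runs over the matrices $g$ which are admissible at $z$ and have both columns with direction in $I$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $0<s<s_-$ and a large constant $C_1$. Let $z'\in K$, let $I'$ be a basic arc and let $i\in\{1,2\}$. We claim that there are $T\ge C_1$ and a family of at least $C_1T^{2s}$ matrices $g$, admissible at $z'$ and with columns in $I'$, such that $T\le\|g\|<2T$ and the arcs $J_i(g)$ are pairwise $T^{-2}$-separated.

Indeed, apply Proposition~\ref{prop:diverge} with an exponent in $(s,s_-)$. It shows that the number of admissible $g$ with columns in $I'$ and $T\le\|g\|<2T$ is not $O(T^{2s})$. If $J_i(g)$ is within distance $O(T^{-2})$ of a given direction $[u]$, $|u|=1$, then $|g^{-1}u|=O(1/T)$ by \eqref{eq:contr}. By Lemma~\ref{lem:count}(i) only boundedly many $g$ have this property. So a fixed proportion of the arcs can be chosen separated, which proves the claim. The same family works in a neighbourhood of $z'$. As $K$ is compact, we may assume $T\le T_0$ for all $z',I',i$.

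We now build a tree of arcs. Assume that $I$ is shorter than $\pi/2$. The root is $J_1(g)\subset I$, for one matrix $g$ admissible at $z$ with columns in $I$. Given an arc $J=J_i(g)=gI'$ of the tree, take the family associated with $(g^{-1}z,I',3-i)$. Each of its members $g'$ gives a matrix $gg'$ admissible at $z$, and a child
\[J_{3-i}(gg')=gJ_{3-i}(g')\subset J.\]
By Lemma~\ref{lem:erg}, the Cantor set defined by this tree lies in $\widehat\cE(z)\cap I$.

The distortion of $g$ on $I'$ is bounded by an absolute constant. So $J$ has at least $C_1T^{2s}$ children, whose lengths and mutual distances are at least $cT^{-2}|J|$, with $c$ absolute. Take $C_1\ge c^{-s}$ and divide the mass of each arc equally among its children. The ratio of the mass of $J$ to $|J|^s$ then does not increase down the tree. Given any arc $U$ containing two points of the Cantor set, let $J$ be the smallest arc of the tree containing the part of the Cantor set in $U$. Then $U$ meets two children of $J$, so $|U|\ge cT_0^{-2}|J|$, and the mass of $U$ is $O(|U|^s)$. By the mass distribution principle the dimension is at least $s$.
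\end{proof}

\begin{remark}
Lemma~\ref{lem:erg} and Proposition~\ref{prop:diverge} also show that $\widehat\cE(z)$ contains a dense $G_\delta$ set, for every $z$.
\end{remark}

\subsection{A Markov chain on the torus}
Fix $z\in\T^2_0$ and $4/5<\sigma<s_-$. If $z$ is rational, let $\Omega=\Gamma z$ and let $\mu$ be the uniform probability on it. Otherwise let $\Omega=\T^2$ and let $\mu$ be Lebesgue measure. Let $R$ be large. Sums and products over $g$ refer to $B_R$ unless stated otherwise. Constants written $C_R$ may depend on all these data.

There are smooth functions $\chi_g:\Omega\to[0,1]$ which vanish outside $Z_g$ and satisfy
\[\chi_{g^{-1}}(gx)=\chi_g(x),\qquad\sum_g\int\chi_g\,d\mu\ge R^{2\sigma}.\]
For finite $\Omega$, Proposition~\ref{prop:average} allows us to take indicator functions. For $\Omega=\T^2$ the set $Z_g$ is open up to a null set. We approximate its indicator function from below by a smooth $\chi'_g\geq0$ and put $\chi_g(x)=\chi'_g(x)\chi'_{g^{-1}}(gx)$. Define
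\[w_g=\chi_g+R^{-2/5},\qquad m=\sum_gw_g,\qquad p_g=w_g/m,\qquad Pf(x)=\sum_gp_g(x)f(gx).\]
Then
\begin{equation}\label{eq:weights}
cR^{8/5}\le m\le CR^2,\qquad p_g\le CR^{-8/5},\qquad\int m\,d\mu\ge R^{2\sigma}.
\end{equation}
Consider the Markov chain $z_{n}=g_{n}z_{n-1}$, in which $g_{n}=g$ with probability $p_g(z_{n-1})$. Since $w_{g^{-1}}(gx)=w_g(x)$, it is reversible with respect to the probability measure $\bar\mu=m\mu/\int m\,d\mu$. By Lemma~\ref{lem:count}(ii),
\begin{equation}\label{eq:expand}
\sum_gp_g(x)|gv|^{-1}\le\vartheta|v|^{-1}\quad(v\in\R^2\setminus\{0\}),\qquad\vartheta=CR^{-3/5}\log R.
\end{equation}

\begin{lemma}\label{lem:equi}
Let $R$ be large enough and let $z_0\in\Gamma z$. Then the averages of the laws of $z_0,\ldots,z_{n-1}$ converge weakly to $\bar\mu$, and the laws of the $z_n$ form a tight family on $\T^2_0$.
\end{lemma}

\begin{proof}
If $\Omega$ is finite, the chain is irreducible and the lemma is clear. So let $z$ be irrational. For $v\in\T^2$ put
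\[d(v)=\pi^{-1}(\sin^2\pi v_1+\sin^2\pi v_2)^{1/2}.\]
Then $d(v)\sim|v|$ as $v\to0$, and $d(x-x')$ is the Euclidean distance for an embedding of $\T^2$ in $\R^4$. For large $R$, \eqref{eq:expand} gives
\begin{equation}\label{eq:drift}
\sum_g\frac{p_g(x)}{d(gv)}\le\frac1{2d(v)}+C_R\qquad(x\in\T^2,\ v\ne0).
\end{equation}
Let $\mu'$ be a weak limit point of the averages. It is stationary, and we show in three steps that $\mu'=\bar\mu$.

\emph{Step 1: $\mu'$ has no atoms.} Let $O\subset\T^2$ be a finite $\Gamma$-invariant set and let $V_O(x)=\sum_{o\in O}1/d(x-o)$. By \eqref{eq:drift}, $PV_O\le V_O/2+C_R\#O$. Since $z_0\notin O$, the expectations $\E V_O(z_n)$ are bounded. Hence $\mu'(O)=0$. Taking $O=\T^2\setminus\T^2_0$ also proves tightness.

By reversibility, the function $f(x)=\mu'(\{x\})/m(x)$ satisfies $Pf=f$. If $f\ne0$, the set where it attains its maximum is finite, $\Gamma$-invariant and of positive $\mu'$-measure. This is impossible.

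\emph{Step 2: $\mu'$ has finite energy.} Put
\[\nu=m^{-1/2}\mu',\qquad\phi_g=\sqrt{p_g},\qquad\nu_g=g_*(\phi_g\nu).\]
Stationarity and the symmetry of the weights give $\nu=\sum_g\phi_{g^{-1}}\nu_g$. The kernel
\[k_\vep=\frac1{\vep+d}=\int_0^\infty e^{-t\vep}e^{-td}\,dt\]
is positive definite, because $e^{-t|\cdot|}$ is positive definite on $\R^4$. Write
\[[\nu_1,\nu_2]=\iint k_\vep(x-x')\,d\nu_1(x)\,d\nu_2(x').\]
Since $k_\vep d\le1$, a Lipschitz factor can be moved from one argument of this form to the other at the cost of an error bounded independently of $\vep$. Below, $O(1)$ denotes such errors. As $\sum_g\phi_{g^{-1}}^2=1$, expanding the squares gives
\[0\le\sum_g[\nu_g-\phi_{g^{-1}}\nu,\ \nu_g-\phi_{g^{-1}}\nu]=\sum_g[\nu_g,\nu_g]-[\nu,\nu]+O(1).\]
In the same way, since $d(gv)\asymp d(v)$ for each fixed $g$,
\[\sum_g[\nu_g,\nu_g]=\iint\sum_gp_g(x)\,k_\vep(g(x-x'))\,d\nu(x)\,d\nu(x')+O(1).\]
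Now $k_\vep$ is the composition of $1/d$ with $t\mapsto t/(1+\vep t)$, which is increasing, concave and $1$-Lipschitz. By Jensen's inequality and \eqref{eq:drift}, the last integrand is at most $(\vep+2d(x-x'))^{-1}+C_R$ for $x\ne x'$. The diagonal has measure zero by Step~1. Therefore
\[\iint\Big(\frac1{\vep+d(x-x')}-\frac1{\vep+2d(x-x')}\Big)d\nu(x)\,d\nu(x')=O(1).\]
Fatou's lemma yields $\iint d(x-x')^{-1}d\nu\,d\nu<\infty$. The same then holds for $\mu'$, so $\mu'$ lies in the Sobolev space $H^{-1/2}(\T^2)$.

\emph{Step 3: uniqueness in $H^{-1/2}$.} We use the norm
\[\|\nu\|^2=|\hat\nu(0)|^2+\sum_{\xi\in\Z^2\setminus\{0\}}|\xi|^{-1}|\hat\nu(\xi)|^2.\]
If $\hat\nu(0)=0$, then Lemma~\ref{lem:count}(ii) gives
\[\sum_g\|g_*\nu\|^2=\sum_{\xi\ne0}|\hat\nu(\xi)|^2\sum_g|(g^{T})^{-1}\xi|^{-1}\le CR\log R\,\|\nu\|^2.\]
By the Cauchy--Schwarz inequality, $\sum_g\|g_*\nu\|\le CR^{3/2}(\log R)^{1/2}\|\nu\|$.

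Multiplication by a smooth function $\phi$ on $H^{-1/2}$ is the sum of a compact operator and an operator of norm at most $\sup|\phi|$. Indeed, the Fourier multiplier identifying $H^{-1/2}$ with $L^2$ conjugates it to multiplication by $\phi$ plus a compact operator. By \eqref{eq:weights}, the adjoint operator
\[P^*\nu=\sum_g(p_g\circ g^{-1})\,g_*\nu\]
thus has essential norm at most $CR^{-1/10}(\log R)^{1/2}$, which is less than $1$ for large $R$.

So $1-P^*$ is a Fredholm operator of index zero on $H^{-1/2}$. Its kernel therefore has the same dimension as the kernel of $1-P$ on the dual space $H^{1/2}\subset L^2$. If $f\in L^2$ and $Pf=f$, reversibility gives $\sum_g\int w_g|f\circ g-f|^2d\mu=0$. Then $f$ is $\Gamma$-invariant, hence constant. Thus $\ker(1-P^*)$ is spanned by $\bar\mu$, and $\mu'=\bar\mu$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:diverge}}
We may assume $4/5<s<\sigma'<\sigma<s_-$ and that $I$ is shorter than $\pi/2$. Put $\vep=(\sigma-\sigma')/8$. We take $R$ large in terms of these numbers and of $\mu$.

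Choose $g_0\in\Gamma$ and a unit vector $u_0$ such that $g_0$ maps every direction outside $I$ into the arc
\[\{[u_0+ru_0^\perp]:|r|\le1/(2R)\}.\]
A high power of a hyperbolic matrix with repelling direction in $I$ will do. Run the chain from $z_0=g_0z$, and put $W_n=g_n\cdots g_1$ and $W_0=1$. For large $n$ we consider four events.

\smallskip
(a) \emph{$\prod_{j<n}m(z_j)\ge R^{2\sigma'n}$.} By Lemma~\ref{lem:equi}, Jensen's inequality for $t\log t$ and \eqref{eq:weights},
\[\E\,\frac1n\sum_{j<n}\log m(z_j)\longrightarrow\int\log m\,d\bar\mu\ge\log\int m\,d\mu\ge2\sigma\log R.\]
Since $\log m\le3\log R$, this event has probability at least $4\vep$.

\smallskip
(b) \emph{$|A(W_n,z_0)|\le n/(4C_0)$.} If $A(g,x)\ne1$ then $w_g(x)=R^{-2/5}$. By Lemmas~\ref{lem:gen} and~\ref{lem:count}(iii),
\[\sum_gp_g(x)|A(g,x)|\le CR^{8/5}(\log R)^2/m(x).\]
As $\int m^{-1}d\bar\mu\le R^{-2\sigma}$, Lemma~\ref{lem:equi} gives
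\[\limsup_{n\to\infty}\frac1n\,\E|A(W_n,z_0)|\le CR^{8/5-2\sigma}\log^2R.\]
For large $R$, Markov's inequality shows that (b) fails with probability at most $\vep$.

\smallskip
(c) \emph{$|W_ju_0|\ge2^j$ for all $j\le n$.} By \eqref{eq:expand}, $\E|W_ju_0|^{-1}\le\vartheta^j$. So (c) fails with probability at most $\sum_{j\ge1}(2\vartheta)^j\le\vep$.

\smallskip
(d) \emph{$z_n\in L$.} Here $L\subset\T^2_0$ is a compact set, independent of $n$, chosen by Lemma~\ref{lem:equi} so that (d) fails with probability at most $\vep$.

\smallskip
Call a word $(g_1,\ldots,g_n)\in B_R^n$ \emph{good} if all four events hold. Good words have total probability at least $\vep$. Since $w_g\le2$, (a) shows that each has probability at most $(2R^{-2\sigma'})^n$. So there are at least $\vep(R^{2\sigma'}/2)^n$ good words.

For a good word and large $n$, (b), (d) and Lemma~\ref{lem:control} provide $b\in\Gamma$ with
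\[\|b\|\le e^{n/2},\qquad bz_n\in K^\circ,\qquad A(bW_ng_0,z)=1.\]
Put $g=(bW_ng_0)^{-1}$. We check that its columns have directions in $I$, which also gives $\|g\|>1$. Write
\[W_ju_0^\perp=t_jW_ju_0+(W_ju_0)^\perp/|W_ju_0|^2.\]
Then $t_0=0$, and by (c)
\[|t_{j+1}-t_j|\le\frac{R}{|W_ju_0|\,|W_{j+1}u_0|}\le\frac R2\,4^{-j}.\]
Hence $|t_n|\le R$, and $|W_n(u_0+ru_0^\perp)|\ge2^{n-1}$ for $|r|\le1/(2R)$. It follows that $|W_ng_0v|\ge2^{n-2}$ for every non-zero $v\in\Z^2$ with $[v]\notin I$. But a column $v=ge_i$ satisfies $|W_ng_0v|=|b^{-1}e_i|\le e^{n/2}<2^{n-2}$. So $[v]\in I$, and $g$ occurs in the sum of the proposition.

It remains to bound the number $N(g)$ of good words which lead to a given $g$. Let $u$ be a unit vector with $|g^{-1}u|=\|g\|^{-1}$. Each of these words has $|W_ng_0u|\le e^{n/2}\|g\|^{-1}$. On the other hand, iterating Lemma~\ref{lem:count}(ii) gives
\[\sum_{(g_1,\ldots,g_n)\in B_R^n}|W_ng_0u|^{-2s}\le(C_sR^{2s})^n\|g_0\|^{2s}.\]
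Thus $N(g)\le(eC_sR^{2s})^n\|g_0\|^{2s}\|g\|^{-2s}$. Summing over $g$, we find that the sum in the proposition is at least
\[\vep\|g_0\|^{-2s}\Big(\frac{R^{2(\sigma'-s)}}{2eC_s}\Big)^n.\]
For large $R$ this tends to infinity with $n$. \qed

\section{The upper bound}\label{sec:upper}
The following result, together with Theorem~\ref{thm:lower}, proves Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:upper}
There is $s_+<1$ such that $\dim_H\cE(z,\gamma)\le s_+$ for all $z\in\T^2_0$ and all primitive $\gamma\in H_1^{(0)}$.
\end{theorem}

Given $z$ and a direction $\theta$, put $M=M(z)$ and $M_n=G_nr_{\pi/2-\theta}\cdot M$. We identify these surfaces by the affine maps. Let $\|\cdot\|_n$ be the Hodge norm on $M_n$. Let $\ell_n$ be the minimum of $1$ and the length of the shortest non-contractible loop on $M_n$.

\subsection{A criterion for non-ergodicity}
The next lemma is a quantitative form of the obstruction found in \cite{FU1}. Its proof uses harmonic representatives and Cheeger's inequality, in the spirit of Forni \cite{Fo} and Trevi\~no \cite{Tr}.

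\begin{lemma}\label{lem:nonerg}
Suppose that a non-zero anti-invariant class $\eta\in H^1(M,\R)$ satisfies $\sum_n\|\eta\|_n/\ell_n<\infty$. Then $\theta\notin\cE(z,\gamma)$ for every primitive $\gamma\in H_1^{(0)}$.
\end{lemma}

\begin{proof}
We first show that a smooth domain $E\subset M_n$ of area at most $1$ has boundary length $l\ge\ell_n\area(E)$. This is clear if $l\ge\ell_n$. Otherwise every boundary component bounds a disc, and these discs are nested or disjoint. As the cone angles exceed $2\pi$, the isoperimetric inequality bounds the area of their union by $l^2/4\pi<1$. The complement of this union is connected, misses $\partial E$ and has area greater than $1$, so it is disjoint from $E$. Thus $\area(E)\le l^2/4\pi\le l$, as required.

Let $\eta_n$ be the harmonic representative of $\eta$ on $M_n$. Write $\eta_{n+1}-\eta_n=du_n$, where $u_n$ is continuous and has median zero. The metrics of $M_n$ and $M_{n+1}$ differ by a bounded factor. So the inequality above and the coarea formula give
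\begin{equation}\label{eq:un}
\int_M|u_n|\le\ell_n^{-1}\int_{M_n}|du_n|\le C\|\eta\|_n/\ell_n.
\end{equation}

No non-zero multiple of $\eta$ is an integer class. For if $\eta$ were one, $\eta_n$ would be the differential of a map $M\to\R/\Z$ with homologically non-trivial level sets. The coarea formula would then give $\ell_n\le\int_{M_n}|\eta_n|\le\sqrt2\,\|\eta\|_n$, contrary to the hypothesis.

Complete $\gamma$ to a basis $\gamma',\gamma$ of $H_1^{(0)}$ and write $\eta=p\langle\cdot,\gamma'\rangle+q\langle\cdot,\gamma\rangle$. After rescaling we may assume $p=1$, or else $p=0$ and $q=1/2$. In both cases $p\in\Z$ and $q\notin\Z$. Therefore
\[F_0(x)=\exp\Big(2\pi i\int^x\eta_0\Big)\]
is a well-defined function on $\widetilde M(z)_\gamma$, and a generator of the deck group multiplies it by $e^{2\pi iq}\ne1$. Put $F_{n+1}=e^{2\pi iu_n}F_n$. By \eqref{eq:un}, $F_n$ converges almost everywhere to a function $F$ of modulus one. It transforms like $F_0$, so it is not constant.

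Let $Y$ be the unit vector field in direction $\theta$ on $M$, and let $(\phi_t)$ be its flow on the cover. We have $dF_n=2\pi iF_n\eta_n$, and $Y$ has length $e^{-n}$ on $M_n$. The function $|F_n\circ\phi_t-F_n|$ descends to $M$, and
\[\int_M|F_n\circ\phi_t-F_n|\le2\pi|t|\int_M|\eta_n(Y)|\le C|t|e^{-n}\|\eta\|_n\longrightarrow0.\]
Hence $F$ is invariant, and the flow is not ergodic.
\end{proof}

\subsection{Decay of the period map}
For a function $f$ on $G$, let
\[\cA_tf(h)=\frac1{2\pi}\int_0^{2\pi}f(G_tr_\phi h)\,d\phi.\]
If $f$ is defined on the disc, this is its mean over a circle of radius $2t$. Put $U=\im\Phi(\cdot,z)$.

\begin{lemma}\label{lem:decay}
There are absolute constants $\varsigma,\kappa\in(0,1)$ such that $\cA_t(U^\varsigma)(1)\le C_ze^{-2\kappa t}$ for all $z\in\T^2_0$ and $t\ge0$.
\end{lemma}

\begin{proof}
We use a height function of the kind introduced in \cite{EMas}. Let $\rho_1(h,z)$ and $\rho_2(h,z)$ be the lengths of the shortest non-zero vectors in $h\Z^2$ and in $h(2z+\Z^2)$. Fix $T$ so large that the mean of $|G_Tr_\phi u|^{-1}$ over $\phi$ is at most $1/4$ for unit vectors $u$.

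If no other vector of $h(2z+\Z^2)$ has length at most $e^{2T}\rho_2$, the shortest one remains shortest after applying $G_Tr_\phi$. Otherwise $\rho_1\le2e^{2T}\rho_2$. Likewise, the shortest vector of $h\Z^2$ remains shortest unless $\rho_1\ge e^{-T}$. Hence
\[\cA_T\rho_1^{-1}\le\tfrac14\rho_1^{-1}+e^{2T},\qquad\cA_T\rho_2^{-1}\le\tfrac14\rho_2^{-1}+2e^{3T}\rho_1^{-1}.\]
The function $V=\rho_1^{-1}+\frac18e^{-3T}\rho_2^{-1}$ is defined on $X$ and has compact sublevel sets. It satisfies
\[V\ge\tfrac12,\qquad\cA_TV\le e^TV,\qquad\cA_TV\le\tfrac12V+e^{2T}.\]

Next, $\Phi(\cdot,z)$ is never constant. By \eqref{eq:equiv} it suffices to check this for $z\in Q$. Consider the closed form equal to $dy$ and $-dy$ on the two horizontal cylinders which miss the slit, and to zero elsewhere. It represents a non-zero anti-invariant class, and its $L^2$-norm on $G_{-t}\cdot M(z)$ tends to $0$ as $t\to\infty$. So the Hodge norm \eqref{eq:hodge} of this class is not constant.

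For every anti-invariant $\eta\ne0$, the harmonic function $\|\eta\|^{-2}$ is therefore non-constant on each circle. By the Cauchy--Schwarz inequality,
\[\cA_T(\|\eta\|^{-1})<\|\eta\|^{-1}.\]
The ratio of the two sides is a continuous function of the point of $X$ and of the line $\R\eta$. By compactness it is at most $1-c$ over $\{V\le4e^{2T}\}$, with $c>0$ absolute. By \eqref{eq:hodge}, $U^{1/2}$ is one of the functions $\|\eta\|^{-1}$.

Put $\varsigma=(1-\vep)/2$ and $f=U^\varsigma V^\vep$. H\"older's inequality gives
\[\cA_Tf\le(\cA_TU^{1/2})^{1-\vep}(\cA_TV)^\vep\le
\begin{cases}(3/4)^\vep f&\text{if }V\ge4e^{2T},\\(1-c)^{1-\vep}e^{\vep T}f&\text{if }V\le4e^{2T}.\end{cases}\]
For a small absolute $\vep>0$, both factors are at most an absolute constant $\vartheta_0<1$. Thus $\cA_T^n(U^\varsigma)(1)\le C_z\vartheta_0^n$.

Finally, $U^\varsigma$ is superharmonic, so its circle means decrease with the radius. As $\cA_T^n$ is an average of the operators $\cA_t$ with $t\le nT$, we obtain $\cA_t(U^\varsigma)(1)\le C_z\vartheta_0^n$ for all $t\ge nT$.
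\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Fix $z$. In this proof the constants $C$ may depend on $z$. Put
\[\Phi_n(\theta)=\Phi(G_nr_{\pi/2-\theta},z),\qquad U_n=\im\Phi_n.\]
Let $E_n$ be the set of directions for which at least one of the following inequalities fails:
\begin{itemize}
\item[(i)] $U_n\le e^{-\kappa n}$;
\item[(ii)] $U_n\le e^{\kappa n/4}U_k$ for all $0\le k<n$;
\item[(iii)] $\ell_n\ge e^{-\kappa n/8}$.
\end{itemize}
If $|\theta-\theta'|\le e^{-2n}$ and $k\le n$, the matrix $G_kr_{\theta-\theta'}G_{-k}$ is bounded. Hence $\ell_n$ and, by the Schwarz--Pick lemma, $U_k$ change by bounded factors when $\theta$ is replaced by $\theta'$. So on the $e^{-2n}$-neighbourhood of $E_n$ one of the three inequalities fails up to a constant factor. We estimate the measure of the corresponding sets.

For (i), Lemma~\ref{lem:decay} and Markov's inequality give the bound $Ce^{-\kappa n}$.

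For (ii), view $U$ as a positive harmonic function on the unit disc. The values $U_n$ are taken on the circle of radius $\tanh n$. Let $k<n$ and let $J$ be an arc of directions of length $e^{-2k}$ with centre $\theta_0$. The Poisson kernel of that circle, at the point where $U_k(\theta_0)$ is taken, is at least $ce^{2k}$ on $J$. Hence $\int_JU_n\le C|J|\,U_k(\theta_0)$, and so $\int_JU_n/U_k\le C|J|$. Summing over arcs gives $\int U_n/U_k\,d\theta\le C$. Markov's inequality now gives the bound $Cne^{-\kappa n/4}$.

For (iii), a shortest non-contractible loop is a regular closed geodesic or a chain of saddle connections. So $\ell_n<\rho\le1$ implies $|G_nr_{\pi/2-\theta}v|<\rho$ for some non-zero $v\in\Z^2\cup(\pm2z+\Z^2)$. This requires $|v|<\rho e^n$, and it confines $\theta$ to a set of measure at most $C\rho e^{-n}/|v|$. Summing over $v$ with $\rho=Ce^{-\kappa n/8}$ gives the bound $Ce^{-\kappa n/4}$.

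Consequently $E_n$ is covered by $Cne^{(2-\kappa/4)n}$ arcs of length $e^{-2n}$, and
\[\dim_H\big(\limsup_nE_n\big)\le1-\kappa/8=:s_+.\]

Now let $\theta$ lie in only finitely many of the sets $E_n$. For all large $k$ and all $n\ge k$, (i) and (ii) give
\[U_n\le(e^{\kappa n/4}U_k)^{3/4}(e^{-\kappa n})^{1/4}=U_k^{3/4}e^{-\kappa n/16}.\]
By the Schwarz--Pick lemma, $|\Phi_{n+1}-\Phi_n|\le CU_n$. Hence $\Phi_n$ converges to a real number $\xi$, and $|\Phi_k-\xi|\le CU_k^{3/4}$ for large $k$. Let $\eta$ be the anti-invariant class with $\eta(\alpha)=1$ and $\eta(\beta)=\xi$. By \eqref{eq:hodge} and (i),
\[\|\eta\|_k\le CU_k^{1/4}\le Ce^{-\kappa k/4}.\]
By (iii), $\sum_k\|\eta\|_k/\ell_k<\infty$, and Lemma~\ref{lem:nonerg} shows that $\theta\notin\cE(z,\gamma)$. Thus $\cE(z,\gamma)\subset\limsup_nE_n$, which proves the theorem. \qed

\end{document}
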